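\documentclass[preprint,12pt]{elsarticle}
\usepackage[a4paper, total={7.0in, 9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\journal{}

\begin{document}

\begin{frontmatter}

\title{The failure of Huijsmans' conjecture on the Dedekind completion of lattice-ordered algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we disprove the conjecture, made by C.~B.~Huijsmans in 1991, that the multiplication of every Archimedean lattice-ordered algebra extends to its Dedekind completion. Using formal power series, a deformation by two positive derivations and positive bases over a lattice-ordered field, we obtain a counterexample whose underlying ring is the complex field $\mathbb{C}$. We also show that every separable Banach lattice which is not Dedekind complete carries a Banach lattice algebra multiplication that does not extend. On the other hand, every Archimedean lattice-ordered algebra is a majorizing subalgebra and sublattice of a Dedekind complete one. Consequently, the conjecture becomes true once order density is given up.
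\end{abstract}

\begin{keyword}
lattice-ordered algebra; Dedekind completion; lattice-ordered field; Banach lattice algebra; positive basis
\end{keyword}

\end{frontmatter}

\section{Introduction}

Dedekind cuts of rational numbers can be added and multiplied, and it is natural to ask how far this construction reaches among ordered algebraic structures. For addition the answer is classical: every Archimedean vector lattice $A$ is an order dense and majorizing sublattice of a unique Dedekind complete vector lattice $A^\delta$, its Dedekind completion. Suppose now that $A$ is a lattice-ordered algebra, or $\ell$-algebra. This means that $A$ is a real vector lattice with an associative bilinear multiplication such that $x,y\geq0$ implies $xy\geq0$. We say that the multiplication of $A$ \emph{extends} if $A^\delta$ can be made into an $\ell$-algebra having $A$ as a subalgebra. No continuity of the multiplication is assumed, either on $A$ or on $A^\delta$.

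Two obvious approaches each give only part of what is needed. One may define the product of two positive cuts as the supremum of the products of their positive members, but without order continuity this operation need not be distributive. One may instead apply the Kantorovich extension theorem in each variable. This always gives a positive bilinear extension, but it involves arbitrary choices. The question is whether the choices can be made so that the associative law survives.

The systematic study of lattice-ordered rings began with Birkhoff and Pierce~\cite{BP}. For Archimedean $f$-rings the multiplication extends, by work of Johnson~\cite{Johnson} and Bernau~\cite{Bernau} from 1965. In his 1991 survey~\cite{Huijsmans}, Huijsmans conjectured the corresponding statement for Archimedean $\ell$-algebras, and for the two special classes of almost $f$-algebras and $d$-algebras; we follow the account of the conjecture given by Chil~\cite{Chil2012}. Buskes and van Rooij proved it for almost $f$-algebras~\cite[Theorem~4.1]{BvR}. Order-theoretic proofs and the case of $d$-algebras followed in work of Boulabiar and Chil~\cite{BC,Chil2004,Chil2012}. Each of these classes is defined by a condition relating products to disjointness. To our knowledge, the conjecture for general $\ell$-algebras has remained open.

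In the present paper, we show that it is false, even for an algebraically closed field with positive identity. Our principal result is the following.

\begin{theorem}\label{thm:main}
There are a subfield of $\mathbb{C}$ isomorphic to $\mathbb{R}$ and a lattice order on $\mathbb{C}$, with $1>0$, which make the field $\mathbb{C}$ an Archimedean $\ell$-algebra over that subfield whose multiplication does not extend. Moreover, this $\ell$-algebra has no embedding into a Dedekind $\sigma$-complete lattice-ordered ring that preserves existing countable infima.
\end{theorem}

The subfield cannot be the usual real line, since $\mathbb{C}$ is not an $\ell$-algebra over it~\cite{BP}. That $\mathbb{C}$ has any compatible lattice order was proved only recently, by He~\cite{He} and independently by Bao and Zhang~\cite{BZ}.

The failure is not confined to unusual vector lattices. Among separable Banach lattices it occurs whenever there is anything to complete, for example on $C[0,1]$.

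\begin{theorem}\label{thm:banach}
A separable Banach lattice $E$ is Dedekind complete if and only if every multiplication making $E$ a Banach lattice algebra extends.
\end{theorem}

The condition on infima in Theorem~\ref{thm:main} cannot be removed, as our third result shows.

\begin{theorem}\label{thm:embed}
Every Archimedean $\ell$-algebra $A$ is a majorizing vector sublattice and a subalgebra of a Dedekind complete $\ell$-algebra $V$. An identity of $A$ remains an identity of $V$.
\end{theorem}

All our counterexamples rest on one observation. Let $q\in A^\delta$ lie between two sequences $(x_n)$ and $(y_n)$ of $A$. For positive $a,b\in A$, the products $bx_n$ bound $bq$ from below, and the products $ay_n$ bound $aq$ from above. If $a$ and $b$ commute, we obtain a lower and an upper bound for the single element $abq$. These bounds may be incompatible, because they involve two limits taken in opposite orders. The same failure of iterated limits is familiar from the theory of Arens products~\cite{Arens,Pym}.

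It takes little to realize this in an algebra with many zero divisors. To realize it in a field, we begin with power series in two variables $u,v$ and split each variable infinitely often into smaller positive variables. The union of the resulting power series rings is an Archimedean lattice-ordered field. On it, differentiation with respect to $u$ or $v$ acts as a passage to the limit. We then deform the product by Wick's formula~\cite{Wick}, so that multiplication by $u$ and by $v$ involves these two derivations. This gives an explicit counterexample $K$ which is a field.

It remains to pass to an algebraically closed field while keeping the Archimedean property and the infima of $K$. We prove that every lattice-ordered field $F$ with $1>0$ has an algebraically closed extension with an $F$-basis whose structure constants lie in $F^+$. He~\cite{He} constructed such a basis for the algebraic closure of $\mathbb{Q}(t)$ over $\mathbb{Q}$. We use his method of building the basis in finite layers, spanning each element at a sufficiently high degree, and correcting new basis vectors by an old positive element. His finite extension step divides by a positive scalar, and inverses of positive elements of $F$ need not be positive. We avoid the division by inserting pairs $t^\nu,\ t^\nu+x$ at intermediate degrees, a device used over $\mathbb{Q}$ by Bao and Zhang~\cite{BZ}.

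After the preliminaries, we formulate the obstruction, give two elementary examples and prove Theorem~\ref{thm:banach}. The next four sections construct the field $K$ and its algebraically closed extension and prove Theorem~\ref{thm:main}. The last section proves Theorem~\ref{thm:embed} by a vector-valued form of the construction of Arens~\cite{Arens}.

\section{Preliminaries}

This section fixes our terminology and states the standard results that we use. We write $\mathbb{N}=\{1,2,\ldots\}$ and $\mathfrak c=2^{\aleph_0}$.

\subsection{Vector lattices and positive operators}

Our references are \cite{AB,MN}. A vector lattice is \emph{Archimedean} if $0\leq nx\leq y$ for all $n\in\mathbb{N}$ implies $x=0$. It is \emph{Dedekind complete} (respectively, \emph{Dedekind $\sigma$-complete}) if every nonempty (respectively, nonempty countable) subset that is bounded above has a supremum. A sublattice $A$ of $V$ is \emph{majorizing} if each element of $V$ lies below an element of $A$. The inclusion $A\subseteq A^\delta$ preserves all existing suprema and infima.

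Let $G$ and $\Lambda$ be vector lattices, with $\Lambda$ Dedekind complete. By the Riesz--Kantorovich theorem, the order bounded linear maps from $G$ to $\Lambda$ form a Dedekind complete vector lattice $L_b(G,\Lambda)$, in which
\begin{equation}\label{eq:RK}
T^+x=\sup\{Ty:0\leq y\leq x\}\qquad(x\in G^+).
\end{equation}
Furthermore, if $T:G\to\Lambda$ is positive and $x\in G^+$, there is a linear map $S$ such that
\begin{equation}\label{eq:comp}
0\leq S\leq T,\qquad Sx=Tx,\qquad Sy=0\ \text{ whenever }|y|\wedge x=0.
\end{equation}
It is given on $G^+$ by $Sy=\sup_nT(y\wedge nx)$. Both facts are in \cite[Chapter~1]{AB}.

\subsection{Banach lattices}

A \emph{Banach lattice algebra} is an $\ell$-algebra with a complete submultiplicative lattice norm. The norm of a Banach lattice $E$ is \emph{order continuous} if every downward directed set with infimum $0$ contains elements of arbitrarily small norm. In that case $E$ is Dedekind complete \cite[Section~2.4]{MN}. By Kakutani's theorem \cite[Section~2.1]{MN}, the order ideal generated by $u>0$ in $E$ is lattice isomorphic to $C(Q)$ for a compact space $Q$, with $u$ corresponding to the constant $1$.

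We write $c$ for the Banach lattice of convergent real sequences. For $k\geq0$, let $h_k\in c$ be the indicator of $\{j\in\mathbb{N}:j>k\}$. Then $\inf_kh_k=0$.

\subsection{Series and valuations}

If $G$ is a commutative Archimedean $\ell$-algebra, then so are the power series ring $G[[x]]$ and the Laurent series ring $G((x))$, ordered coefficientwise. Indeed, the lattice operations act on each coefficient separately, and each coefficient of a product is a finite sum of products of coefficients. Series rings always carry this order.

A valuation on a field extends to its algebraic closure, and the value group of the extension is the divisible hull of the original one \cite[Chapter~3]{EP}. By Steinitz's theorem, an algebraically closed field of characteristic zero and cardinality $\mathfrak c$ is isomorphic to $\mathbb{C}$.

\section{Obstructions to extension and two elementary examples}

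Let $A$ be an Archimedean $\ell$-algebra. An \emph{obstruction} in $A$ consists of elements $a,b,a',b'\in A^+$ and $p,r\in A$, together with sequences $(x_n),(y_n),(\varepsilon_n)$ in $A$, such that

(O1) $x_m\leq y_n$ for all $m,n$;

(O2) $\inf_n\varepsilon_n=0$, and $bx_n\geq p-\varepsilon_n$ and $ay_n\leq r+\varepsilon_n$ for all $n$;

(O3) $a'b=b'a$ and $a'p\not\leq b'r$.

When $A$ is commutative we take $a'=a$ and $b'=b$, so that the equation in (O3) is automatic.

\begin{lemma}\label{lem:obs}
{\rm Suppose that $A$ has an obstruction. Then $A$ is not a subring and sublattice of any Dedekind $\sigma$-complete lattice-ordered ring $V$ in which the countable infima existing in $A$ are preserved. In particular, the multiplication of $A$ does not extend.}
\end{lemma}

\begin{proof}
Assume that $V$ exists. By (O1), the supremum $q=\sup_nx_n$ exists in $V$ and satisfies $x_n\leq q\leq y_n$ for every $n$. Since $a,b\geq0$, condition (O2) gives
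$$p-bq\leq p-bx_n\leq\varepsilon_n\quad\text{and}\quad aq-r\leq ay_n-r\leq\varepsilon_n.$$
The infimum of $(\varepsilon_n)$ in $V$ is $0$, so $p\leq bq$ and $aq\leq r$. Therefore
$$a'p\leq a'(bq)=(a'b)q=(b'a)q=b'(aq)\leq b'r,$$
which contradicts (O3). The last assertion is the case $V=A^\delta$.
\end{proof}

\begin{lemma}\label{lem:transfer}
{\rm Let $J:A\to A'$ be an algebra homomorphism between Archimedean $\ell$-algebras such that $Jx\geq0$ if and only if $x\geq0$. If an obstruction in $A$ satisfies $\inf_nJ\varepsilon_n=0$ in $A'$, then its image is an obstruction in $A'$.}
\end{lemma}

\begin{proof}
The map $J$ preserves the equation and the inequalities in (O1)--(O3). It preserves the relation $a'p\not\leq b'r$ because it reflects order. The condition on the infimum is assumed.
\end{proof}

\begin{proposition}\label{prop:c}
{\rm There is a bounded multiplication $\circ$ which makes $c$ an $\ell$-algebra having an obstruction with $\varepsilon_n=h_{2n+3}$.}
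\end{proposition}

\begin{proof}
Define positive contractions $a,b,l$ on $c$ by
$$ag=(g_1,g_1,g_3,g_3,\ldots),\qquad bg=(g_2,g_2,g_4,g_4,\ldots),\qquad lg=(\lim_jg_j)\,h_0.$$
They form a semigroup: $aa=ba=a$, $bb=ab=b$, and every product involving $l$ equals $l$. Let $\Sigma=\mathbb{R}a\oplus\mathbb{R}b\oplus\mathbb{R}l$ be its semigroup algebra, with the coordinate order. On $\Sigma\oplus c$, with the product order, put
$$(s,g)\circ(s',g')=(ss',sg').$$
This multiplication is bilinear, bounded and positive. Both bracketings of a triple product equal $(ss's'',ss'g'')$, so it is associative.

In the summand $c$, let $x_n$ be the indicator of $\{2,4,\ldots,2n\}$ and let $y_n=x_n+h_{2n}$. Each $y_n$ equals $1$ at all even indices, so (O1) holds. Moreover,
$$b\circ x_n=h_0-h_{2n}\quad\text{and}\quad a\circ y_n=h_{2n}.$$
Thus (O2) holds with $p=h_0$, $r=0$ and $\varepsilon_n=h_{2n}$. Take $a'=b'=l$. Then $l\circ b=l\circ a$ and $l\circ p=h_0\not\leq0$, which is (O3).

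Finally, identify $\Sigma\oplus c$ with $c$ by writing the three coordinates of $\Sigma$ first. Then $\varepsilon_n$ becomes $h_{2n+3}$.
\end{proof}

This already refutes the conjecture. The next example is commutative, and it is the model for the field constructed later.

\begin{proposition}\label{prop:comm}
{\rm There is a commutative Banach lattice algebra, with a positive identity of norm one, whose multiplication does not extend.}
\end{proposition}

\begin{proof}
Let $X=\mathbb{N}\cup\{\infty\}$ be the one-point compactification of $\mathbb{N}$. On $C(X\times X)$, the formulas
$$(ag)(i,j)=g(\infty,j),\qquad(bg)(i,j)=g(i,\infty)$$
define commuting positive contractive projections. Let $\Sigma$ be the algebra of the monoid $\{1,a,b,ab\}$, with the coordinate order and the $\ell^1$-norm. Then $\Sigma\oplus C(X\times X)$, with
$$(s,g)(s',g')=(ss',sg'+s'g)\quad\text{and}\quad\|(s,g)\|=\|s\|_1+\|g\|_\infty,$$
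is a commutative Banach lattice algebra with identity $(1,0)$.

Using indicators of clopen subsets of $X\times X$, put
$$x_n=\mathbf 1_{\{i\leq n,\ i\leq j\}},\qquad y_n=x_n+\mathbf 1_{\{i>n,\ j>n\}},\qquad\varepsilon_n=\mathbf 1_{\{i>n\}}+\mathbf 1_{\{j>n\}}.$$
Each $y_n$ equals $1$ wherever $i\leq j$, which gives (O1). Since $\mathbb{N}\times\mathbb{N}$ is dense, $\inf_n\varepsilon_n=0$. Also $bx_n=\mathbf 1_{\{i\leq n\}}$ and $ay_n=\mathbf 1_{\{j>n\}}$, so (O2) holds with $p=\mathbf 1_{X\times X}$ and $r=0$. As $ap=p\not\leq0=br$, Lemma~\ref{lem:obs} applies.
\end{proof}

\section{Multiplications on separable Banach lattices}

To move Proposition~\ref{prop:c} to another Banach lattice, we need a positively complemented copy of $c$ in which the sequence $(h_k)$ keeps its infimum.

\begin{lemma}\label{lem:copy}
{\rm Let $E$ be a separable Banach lattice which is not Dedekind complete. There are bounded positive linear maps $J:c\to E$ and $\Psi:E\to c$ such that

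(1) $\Psi J$ is the identity of $c$;

(2) the sequence $(Jh_k)$ decreases and has infimum $0$ in $E$.}
\end{lemma}

\begin{proof}
The norm of $E$ is not order continuous. Hence there are $\rho>0$ and a downward directed set $Y$ with $\inf Y=0$ whose elements all have norm at least $2\rho$. Choose a dense sequence in $Y$, and then a decreasing sequence $(g_n)$ in $Y$ such that $g_n$ lies below the $n$th term of the dense sequence. The positive cone is closed, so every lower bound of $(g_n)$ is a lower bound of $Y$. Thus $\inf_ng_n=0$.

Put $u=g_1$, and identify the ideal generated by $u$ with $C(Q)$, so that $u=1$. Choose numbers $0<\theta_0<\theta_1<\cdots<\theta$ with $\theta\|u\|\leq\rho$. Let $\chi_n:\mathbb{R}\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\theta_{n-1}]$ and to $1$ on $[\theta_n,\infty)$. Set $w_n=\chi_n\circ g_n$. At a point where $w_n>0$, we have $g_m\geq g_n>\theta_{n-1}\geq\theta_m$ for all $m<n$. Therefore
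\begin{equation}\label{eq:nest}
w_m=1\ \text{ on }\{w_n>0\}\qquad(m<n).
\end{equation}
In particular, $(w_n)$ decreases. From $0\leq w_n\leq g_n/\theta_0$ we get $\inf_nw_n=0$. From $g_n\leq w_n+\theta u$ we get $\|w_n\|\geq\rho$.

The norm limit of a decreasing sequence, if it exists, is its infimum. So $(w_n)$ is not a Cauchy sequence. After passing to a subsequence, which preserves \eqref{eq:nest} and the infimum, we may assume that $d_n=w_n-w_{n+1}$ satisfies $\|d_n\|\geq\eta$ for some $\eta>0$ and all $n$.

Choose a positive functional of norm one whose value at $d_n$ is at least $\eta$. By \eqref{eq:comp}, it dominates a positive functional which has the same value at $d_n$ and vanishes on the elements disjoint from $d_n$. The value of the latter at $u$ is at least $\eta$, since $u\geq d_n$. Dividing by this value, we obtain a positive functional $\psi_n$ with $\psi_n(u)=1$ and $\|\psi_n\|\leq1/\eta$, which vanishes on the elements disjoint from $d_n$.

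Where $d_n>0$, we have $w_n>0$ and $w_{n+1}<1$. By \eqref{eq:nest}, the element $d_n$ is therefore disjoint from $u-w_m$ for $m<n$, and from $w_m$ for $m\geq n+2$. Hence
\begin{equation}\label{eq:psi}
\psi_n(w_m)=1\quad(m<n),\qquad\psi_n(w_m)=0\quad(m\geq n+2).
\end{equation}

As $E$ is separable, the bounded sequence $(\psi_n)$ has a weak$^*$ convergent subsequence $(\psi_{n_k})$. We may require $n_{k+1}\geq n_k+3$. Then $\Psi x=(\psi_{n_k}(x))_{k\geq1}$ defines a bounded positive map $E\to c$.

The $h_k$ form a basis of the space of eventually constant sequences. On this space define
$$Jh_0=u,\qquad Jh_k=w_{n_k+2}\quad(k\geq1).$$
A positive eventually constant sequence is a nonnegative combination of one $h_N$ and the differences $h_{k-1}-h_k$ with $k\leq N$. Thus $J$ is positive, and $|Jg|\leq\|g\|_\infty u$. It therefore extends to a bounded positive map on $c$, and (2) holds. Finally, \eqref{eq:psi} gives $\Psi Jh_k=h_k$ for every $k$, and (1) follows by continuity.
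\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
If $E$ is Dedekind complete, then $E^\delta=E$ and there is nothing to extend. Otherwise take $J,\Psi$ from Lemma~\ref{lem:copy} and $\circ$ from Proposition~\ref{prop:c}. For $\sigma>0$, define
$$xy=\sigma J(\Psi x\circ\Psi y)\qquad(x,y\in E).$$
This product is bilinear and positive. Since $\Psi J$ is the identity, both $(xy)w$ and $x(yw)$ equal $\sigma^2J(\Psi x\circ\Psi y\circ\Psi w)$. For small $\sigma$ the norm is submultiplicative, and $E$ is a Banach lattice algebra.

The map $\sigma^{-1}J:(c,\circ)\to E$ is a positive algebra homomorphism. It reflects order because $\Psi$ is positive, and $\inf_nJh_{2n+3}=0$. By Lemmas~\ref{lem:transfer} and~\ref{lem:obs}, the multiplication of $E$ does not extend.
\end{proof}

\section{An Archimedean lattice-ordered field with two positive derivations}

Let $e_n,f_n$ ($n\geq1$) and $u_n,v_n$ ($n\geq0$) be indeterminates. Define fields $F_n$ and rings $R_n$ by
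$$F_0=\mathbb{R},\qquad F_{n+1}=F_n((e_{n+1}))((f_{n+1})),\qquad R_n=F_n[[u_n,v_n]].$$
All of them are Archimedean $\ell$-algebras of cardinality $\mathfrak c$, with $1>0$. The substitution
\begin{equation}\label{eq:split}
u_n\longmapsto e_{n+1}+u_{n+1},\qquad v_n\longmapsto f_{n+1}+v_{n+1}
\end{equation}
defines an $F_n$-algebra homomorphism
$$\varphi_n:R_n\longrightarrow F_n[[e_{n+1},f_{n+1},u_{n+1},v_{n+1}]]\subseteq R_{n+1}.$$

\begin{lemma}\label{lem:phi}
{\rm The map $\varphi_n$ is an injective lattice homomorphism, and it sends each nonzero element of $R_n$ to a unit of $R_{n+1}$.}
\end{lemma}

\begin{proof}
Let $g=\sum g_{k,l}u_n^kv_n^l$, where $g_{k,l}\in F_n$. The coefficient of $e_{n+1}^if_{n+1}^ju_{n+1}^kv_{n+1}^l$ in $\varphi_n(g)$ is
$$\binom{i+k}{k}\binom{j+l}{l}\,g_{i+k,\,j+l}.$$
This is a positive integer multiple of a single coefficient of $g$. Hence $\varphi_n(g^+)=\varphi_n(g)^+$.

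As a series in $u_{n+1},v_{n+1}$, the element $\varphi_n(g)$ has constant term $\sum g_{i,j}e_{n+1}^if_{n+1}^j$. If $g\neq0$, this is a nonzero element of the field $F_{n+1}$, so $\varphi_n(g)$ is a unit. In particular, $\varphi_n$ is injective.
\end{proof}

We identify $R_n$ with its image, so that the substitutions \eqref{eq:split} become equalities, and we put $K_0=\bigcup_nR_n$.

\begin{proposition}\label{prop:K0}
{\rm The ring $K_0$ is a field of cardinality $\mathfrak c$ and an Archimedean $\ell$-algebra with $1>0$. In addition,

(1) $\inf_n(u_n+v_n)=0$ in $K_0$;

(2) there are commuting positive $\mathbb{R}$-linear derivations $D_1,D_2$ of $K_0$ which restrict on each $R_n$ to the $F_n$-linear derivations $\partial/\partial u_n$ and $\partial/\partial v_n$.}
\end{proposition}

\begin{proof}
Any finitely many elements of $K_0$ lie in one $R_n$, and the inclusions preserve the algebra and lattice operations. So $K_0$ is an Archimedean $\ell$-algebra. It is a field by Lemma~\ref{lem:phi}, and it is a countable union of sets of cardinality $\mathfrak c$.

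(1) The sequence is positive and decreasing. Suppose that $0\leq g\leq u_n+v_n$ for all $n$, and let $g\in R_N$. Comparison of coefficients in $R_N$ gives $g=\alpha u_N+\beta v_N$ with $\alpha,\beta\in F_N^+$. In $R_{N+1}$, the constant term of $g$ is $\alpha e_{N+1}+\beta f_{N+1}$, while that of $u_{N+1}+v_{N+1}$ is zero. Hence $\alpha=\beta=0$, and $g=0$.

(2) By the chain rule, $\varphi_n$ intertwines $\partial/\partial u_n$ with $\partial/\partial u_{n+1}$, and $\partial/\partial v_n$ with $\partial/\partial v_{n+1}$. Thus $D_1,D_2$ are well defined. They are commuting positive derivations on each $R_n$, and therefore on $K_0$.
\end{proof}

\section{The deformed multiplication and its obstruction}

Let $K$ be the vector lattice $K_0((z))$, and let $D_1,D_2$ act on it coefficientwise. Juxtaposition continues to denote the ordinary product of Laurent series. We equip $K$ with the new product
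\begin{equation}\label{eq:wick}
g*h=\sum_{k,l\geq0}\frac{z^{k+l}}{k!\,l!}\,(D_1^kD_2^lg)(D_1^kD_2^lh).
\end{equation}
Only finitely many terms contribute to each power of $z$.

\begin{proposition}\label{prop:K}
{\rm $(K,*)$ is a field of cardinality $\mathfrak c$ and an Archimedean $\ell$-algebra with $1>0$.}
\end{proposition}

\begin{proof}
The vector lattice $K$ is Archimedean and has cardinality $\mathfrak c$. The product \eqref{eq:wick} is bilinear, and it is positive because $D_1$ and $D_2$ are positive.

Put $\Delta=D_1^2+D_2^2$ and $W=\exp(z\Delta/2)$. Then $W$ is a linear bijection of $K$, with inverse $\exp(-z\Delta/2)$, and $W1=1$. Let $\pi:K_0\otimes_{\mathbb{R}}K_0\to K_0$ be the ordinary multiplication, and let $\Theta=D_1\otimes D_1+D_2\otimes D_2$. The Leibniz rule gives
$$\Delta\pi=\pi\,(\Delta\otimes1+1\otimes\Delta+2\Theta).$$
The three operators in the bracket commute. Exponentiating as formal series in $z$, we obtain
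$$W(gh)=\pi\bigl(\exp(z\Theta)(Wg\otimes Wh)\bigr)=Wg*Wh\qquad(g,h\in K_0).$$
Both $W(gh)$ and $Wg*Wh$ are $\mathbb{R}[z,z^{-1}]$-bilinear and $z$-adically continuous in $g,h$, so they agree for all $g,h\in K$. Thus $W$ is an isomorphism from the ordinary Laurent series field onto $(K,*)$. In particular, $*$ is associative and commutative, its identity is $1$, and every nonzero element is invertible.
\end{proof}

\begin{theorem}\label{thm:K}
{\rm The $\ell$-algebra $(K,*)$ has an obstruction. Hence its multiplication does not extend.}
\end{theorem}

\begin{proof}
Write $u=u_0$ and $v=v_0$. For $0\leq m\leq n$, we have in $R_n$
$$u_m=e_{m+1}+\cdots+e_n+u_n,\qquad v_m=f_{m+1}+\cdots+f_n+v_n.$$
Both derivations vanish on every $e_i$ and $f_i$. Also $D_1u_m=D_2v_m=1$ and $D_2u_m=D_1v_m=0$. Formula \eqref{eq:wick} therefore gives
\begin{equation}\label{eq:uv}
u*g=ug+zD_1g,\qquad v*g=vg+zD_2g\qquad(g\in K).
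\end{equation}
Take $a=a'=u$ and $b=b'=v$, and define
$$x_n=\sum_{i=1}^ne_iv_{i-1},\qquad y_n=x_n+u_nv_n,\qquad\varepsilon_n=z(u_n+v_n),\qquad p=zu,\qquad r=u^2v.$$

We first verify (O1). The sequence $(x_n)$ is positive and increasing, and $x_n\leq y_n$. With $y_0=uv$, we have
$$y_{n-1}-y_n=u_{n-1}v_{n-1}-e_nv_{n-1}-u_nv_n=u_nf_n\geq0.$$
So $(y_n)$ decreases. It follows that $x_m\leq y_n\leq uv$ for all $m,n$.

We next verify (O2). Since the order of $K$ is coefficientwise in $z$, Proposition~\ref{prop:K0}(1) gives $\inf_n\varepsilon_n=0$. Moreover, $D_2x_n=e_1+\cdots+e_n=u-u_n$ and $D_1y_n=v_n$. By \eqref{eq:uv},
$$\begin{aligned}
v*x_n&=vx_n+z(u-u_n)\geq p-\varepsilon_n,\\
u*y_n&=uy_n+zv_n\leq r+\varepsilon_n.
\end{aligned}$$

Finally, $u*v=v*u$, and \eqref{eq:uv} yields
$$u*p=zu^2+z^2,\qquad v*r=u^2v^2+zu^2.$$
The coefficient of $z^2$ in $v*r-u*p$ is $-1$. Hence $u*p\not\leq v*r$, and (O3) holds. The last assertion follows from Lemma~\ref{lem:obs}.
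\end{proof}

\section{Construction of a positive basis over a lattice-ordered field}

In this section, $F$ is any lattice-ordered field with $1>0$. It has characteristic zero, so $\kappa=|F|$ is infinite. We regard $\kappa$ as an initial ordinal. Let $L$ be an algebraic closure of the rational function field $F(t_j:j<\kappa)$. Then $|L|=\kappa$. For an $F$-linearly independent set $B\subseteq L$, let $P_B$ be the set of finite linear combinations of elements of $B$ with coefficients in $F^+$.

Order the group $\Gamma=\bigoplus_{j<\kappa}\mathbb{Q}\gamma_j$ by the sign of the nonzero coordinate of largest index. Give the monomial $\prod t_j^{n_j}$ the degree $\sum n_j\gamma_j$, and give a nonzero polynomial the largest degree of its monomials. The negative of this degree defines a valuation of the rational function field, which we extend to $L$. We obtain a surjective homomorphism $\deg:L^\times\to\Gamma$ that vanishes on $F^\times$ and, with $\deg0=-\infty$, satisfies
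$$\deg(x+y)\leq\max\{\deg x,\deg y\}.$$
In particular, the elements of degree less than a given $\gamma$ form an $F$-subspace.

Since $L$ is algebraically closed and $\Gamma$ is torsion-free, the kernel of $\deg$ is divisible. It is therefore a direct factor of $L^\times$. So we can choose elements $t^\gamma$, for $\gamma\in\Gamma$, with $\deg t^\gamma=\gamma$ and $t^\gamma t^{\gamma'}=t^{\gamma+\gamma'}$. Put
$$H_\gamma=\{x\in L:\deg(x-t^\gamma)<\gamma\},\qquad H(C)=\bigcup_{\gamma\in C}H_\gamma\quad(C\subseteq\Gamma).$$
Every element of $H_\gamma$ has degree $\gamma$. The set $H_\gamma$ is a coset of the subspace of elements of degree less than $\gamma$, and $H_\gamma H_{\gamma'}\subseteq H_{\gamma+\gamma'}$. Each coset of $\mathbb{Q}\gamma_0$ is a convex subset of $\Gamma$ that is order isomorphic to $\mathbb{Q}$.

\begin{lemma}\label{lem:finite}
{\rm Let $C$ be a coset of $\mathbb{Q}\gamma_0$. Let $B$ be an $F$-linearly independent set whose elements have degrees below $C$, and let $T\subseteq H(C)$ be finite. There is a finite set $B'\subseteq H(C)$ such that

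(1) $B\cup B'$ is $F$-linearly independent;

(2) $T\subseteq P_{B\cup B'}$;

(3) each element of $B'$ has degree at most that of some element of $T$.}
\end{lemma}

\begin{proof}
We use induction on $|T|$, taking $B'=\varnothing$ if $T=\varnothing$. Otherwise, let $\mu$ be the largest degree occurring in $T$, and let $a_0,\ldots,a_s$ be the elements of $T$ of that degree. The induction hypothesis supplies a finite set $B_1$ for $T\setminus\{a_0,\ldots,a_s\}$. All its elements have degree less than $\mu$.

Put $d_k=a_k-a_0$ for $0\leq k\leq s$. Then $\deg d_k<\mu$. Choose $\nu_1<\cdots<\nu_s<\mu$ in $C$, larger than all $\deg d_k$ and all degrees occurring in $B_1$. This is possible because each of these finitely many degrees is less than $\mu$ and lies either in $C$ or below $C$.

Starting from $B\cup B_1$, we treat $k=1,\ldots,s$ in turn. If $d_k$ lies in the span of the current set, we do nothing. If it does not, we adjoin the two elements
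$$t^{\nu_k},\ t^{\nu_k}+d_k\in H_{\nu_k}.$$
In that case the current set together with $d_k$ is independent, and its span consists of elements of degree less than $\nu_k$. This span does not contain $t^{\nu_k}$, so the enlarged set is independent. At the end we have a finite set $B_2$, with $B_1\subseteq B_2\subseteq H(C)$ and all degrees less than $\mu$, such that $B\cup B_2$ is independent and its span contains every $d_k$.

Write $d_k=\sum_bd_{k,b}\,b$, where $b$ runs over $B\cup B_2$. Using absolute values in the lattice $F$, set
$$h=\sum_b\Bigl(\sum_{k=0}^s|d_{k,b}|\Bigr)b.$$
This sum is finite, $\deg h<\mu$, and $h+d_k\in P_{B\cup B_2}$ for every $k$. The element $b_*=a_0-h$ lies in $H_\mu$, so it is outside the span of $B\cup B_2$. Since
$$a_k=b_*+(h+d_k)\qquad(0\leq k\leq s),$$
the set $B'=B_2\cup\{b_*\}$ satisfies (1)--(3).
\end{proof}

\begin{theorem}\label{thm:basis}
{\rm The field $L$ has an $F$-basis $B$ such that $1\in B$ and $bb'\in P_B$ for all $b,b'\in B$.}
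\end{theorem}

\begin{proof}
Let $M\subseteq\Gamma$ be the additive monoid generated by the $\gamma_j$ with $1\leq j<\kappa$. It is well ordered, because its elements are compared in the same way as ordinals in Cantor normal form. Each element of $M$ has only finitely many expressions as a sum of two elements of $M$. For $m\in M$, put $C_m=m+\mathbb{Q}\gamma_0$. If $m'<m$, then $C_{m'}$ lies entirely below $C_m$.

Since $|L|=\kappa=\kappa\cdot\kappa$, there is a family $(\xi_j)_{1\leq j<\kappa}$ in $L$ in which each element of $L$ occurs $\kappa$ times.

By recursion on $m\in M$, we construct finite sets $B_m\subseteq H(C_m)$ such that $\bigcup_{m'\leq m}B_{m'}$ is independent. Put $B_0=\{1\}$. Let $m>0$, and suppose that the earlier sets have been chosen. Their union $B_{<m}$ is independent, since independence is a condition on finite subsets. Let $T_m$ consist of

(a) all products $bb'$ with $b\in B_{m'}$ and $b'\in B_{m''}$, where $m',m''\in M\setminus\{0\}$ and $m'+m''=m$;

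(b) the elements $t^{\gamma_j}$ and $t^{\gamma_j}+\xi_j$, provided that $m=\gamma_j$ and $\deg\xi_j<\gamma_j$.

The indices $m',m''$ in (a) are less than $m$, so these products are already known. The set $T_m$ is finite and contained in $H(C_m)$. Apply Lemma~\ref{lem:finite} to $C_m$, $B_{<m}$ and $T_m$, and let $B_m$ be the resulting set. This completes the recursion.

The union $B=\bigcup_{m\in M}B_m$ is independent, and every $T_m$ is contained in $P_B$. Let $b,b'\in B$. If one of them is $1$, then $bb'\in B\subseteq P_B$. Otherwise $bb'\in P_B$ by (a).

It remains to show that $B$ spans $L$. Let $x\in L^\times$. Only finitely many coordinates of $\deg x$ are nonzero, so $\deg x<\gamma_j$ for all sufficiently large $j<\kappa$. The set of indices $j$ with $\xi_j=x$ has cardinality $\kappa$, and hence is unbounded in $\kappa$. Thus (b) applies to some $j$ with $\xi_j=x$. For this index,
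$$x=(t^{\gamma_j}+x)-t^{\gamma_j}\in P_B-P_B.$$
Therefore $B$ is a basis.
\end{proof}

\section{The Archimedean lattice order on the complex field}

\begin{proposition}\label{prop:L}
{\rm Let $F$ be a field which is an Archimedean $\ell$-algebra with $1>0$. Then $F$ is a subalgebra and sublattice of an Archimedean $\ell$-algebra $L$ such that

(1) $L$ is an algebraically closed field and $|L|=|F|$;

(2) every infimum existing in $F$ is preserved in $L$.}
\end{proposition}

\begin{proof}
Take $L$ and $B$ from Theorem~\ref{thm:basis}, and give $L$ the positive cone $P_B$. As an ordered real vector space, $L=\bigoplus_{b\in B}Fb$ is a direct sum of copies of $F$ with the coordinate order. It is therefore an Archimedean vector lattice, and $F=F\cdot1$ is a sublattice. If $\alpha,\beta\in F^+$ and $b,b'\in B$, then $(\alpha b)(\beta b')=(\alpha\beta)bb'\in P_B$. By distributivity, $P_BP_B\subseteq P_B$. So $L$ is an $\ell$-algebra, and (1) holds by construction.

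Let a nonempty set $S\subseteq F$ have infimum $s$ in $F$, and let $x=\sum_bx_bb$ be a lower bound of $S$ in $L$. Then $x_b\leq0$ for $b\neq1$, and $x_1$ is a lower bound of $S$ in $F$. Hence $x\leq s$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:L} to the field $F=(K,*)$ of Proposition~\ref{prop:K}. By Theorem~\ref{thm:K}, the algebra $F$ has an obstruction. By Proposition~\ref{prop:L}(2) and Lemma~\ref{lem:transfer}, it remains an obstruction in $L$.

The field $L$ is algebraically closed, of characteristic zero and of cardinality $\mathfrak c$. Choose a field isomorphism $L\to\mathbb{C}$, and carry both the order and the scalar subfield $\mathbb{R}\cdot1$ along it. Then $\mathbb{C}$, with its usual addition and multiplication, becomes an Archimedean $\ell$-algebra over a subfield isomorphic to $\mathbb{R}$. Its identity is positive, and it has an obstruction. Both conclusions now follow from Lemma~\ref{lem:obs}.
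\end{proof}

\section{A Dedekind complete algebra containing a given algebra}

Let $A$ be any Archimedean $\ell$-algebra. The real order dual of $A$ may be zero, so we use duals with values in the vector lattice $\Lambda=A^\delta$. No multiplication on $\Lambda$ is needed. Put
$$A^*=L_b(A,\Lambda),\qquad A^{**}=L_b(A^*,\Lambda).$$
Both are Dedekind complete vector lattices. For $x\in A$, define $\widehat x(T)=Tx$ for $T\in A^*$. If $x\geq0$, then $\widehat x$ is positive. Hence $\widehat x\in A^{**}$ for every $x$.

\begin{lemma}\label{lem:hat}
{\rm The map $x\mapsto\widehat x$ is an injective lattice homomorphism from $A$ to $A^{**}$.}
\end{lemma}

\begin{proof}
The inclusion $A\to\Lambda$ belongs to $A^*$, so the map is injective. Let $x\in A$ and $0\leq T\in A^*$. By \eqref{eq:RK},
$$(\widehat x)^+(T)=\sup\{Sx:0\leq S\leq T\}.$$
Each such $S$ satisfies $Sx\leq S(x^+)\leq T(x^+)$. Applying \eqref{eq:comp} to $x^+$, we find one with $S(x^+)=T(x^+)$ and $S(x^-)=0$. So the supremum is $T(x^+)$. Thus $(\widehat x)^+=\widehat{x^+}$.
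\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
For $x,y\in A$, $T\in A^*$ and $\Phi,\Psi\in A^{**}$, define successively
$$(T\cdot x)(y)=T(xy),\qquad(\Psi\cdot T)(x)=\Psi(T\cdot x),\qquad(\Phi\Psi)(T)=\Phi(\Psi\cdot T).$$
Each operation is bilinear and sends a pair of positive arguments to a positive linear map. Every argument is a difference of positive ones. Therefore $T\cdot x\in A^*$, $\Psi\cdot T\in A^*$ and $\Phi\Psi\in A^{**}$.

We check associativity. The associative law in $A$ gives $T\cdot(xy)=(T\cdot x)\cdot y$. Applying $\Xi\in A^{**}$ to this identity gives $(\Xi\cdot T)\cdot x=\Xi\cdot(T\cdot x)$. Applying $\Psi$ to the latter gives $\Psi\cdot(\Xi\cdot T)=(\Psi\Xi)\cdot T$. Finally, applying $\Phi$ gives $(\Phi\Psi)\Xi=\Phi(\Psi\Xi)$. Hence $A^{**}$ is an $\ell$-algebra. Furthermore,
$$(\widehat x\,\widehat y)(T)=(\widehat y\cdot T)(x)=(T\cdot x)(y)=T(xy),$$
so $\widehat x\,\widehat y=\widehat{xy}$. By Lemma~\ref{lem:hat}, we may regard $A$ as a subalgebra and sublattice of $A^{**}$.

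Let $V=\{\Phi\in A^{**}:|\Phi|\leq\widehat x\text{ for some }x\in A^+\}$. This is an order ideal of $A^{**}$, so it is Dedekind complete, and $A$ is majorizing in it. If $|\Phi|\leq\widehat x$ and $|\Psi|\leq\widehat y$, then $|\Phi\Psi|\leq|\Phi||\Psi|\leq\widehat{xy}$. Thus $V$ is a subalgebra.

If $A$ has an identity $1$, then $T\cdot1=T$ and $\widehat1\cdot T=T$ for every $T\in A^*$. Consequently, $\widehat1\Phi=\Phi=\Phi\widehat1$ for every $\Phi\in V$.
\end{proof}

\end{document}
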